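\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcQ}{\mathcal{Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thm0}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{defin0}{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem0}{Remark}

\begin{document}

\title{Lagrange's Identity and Families of Zariski Pairs\\ with a Common Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bannai, Kawana, Masuya and Tokunaga found families of Zariski pairs whose two
members degenerate to one conic-line arrangement. We give a short proof of their
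theorem, valid for every pair of transversal smooth conics and each of their
common tangents. The curves are written in closed form by means of Lagrange's
identity, and are distinguished by the parity of a winding number.
\end{abstract}

\section*{Introduction}

Let $C_1,C_2$ be smooth conics in the complex projective plane $\PP^2$ which meet
transversely at $p_1,p_2,p_3,p_4$, and put $\mcQ=C_1+C_2$. We write $L_{jk}$ for
the line joining $p_j$ and $p_k$, and $\triangle=L_{12}+L_{13}+L_{23}$. A
\emph{bitangent} of $\mcQ$ is a common tangent line of $C_1$ and $C_2$. Fix a
smooth point $z_o$ of $\mcQ$ lying on no bitangent. The theorem with which we are
concerned is stated in the following terms.

\begin{enumerate}
\item[(i)] Let $F=0$ be an equation of $\mcQ$ and let $S'$ be the double plane
$w^2=F$. The inverse image $\mcE$ in $S'$ of the generic line through $z_o$ is an
elliptic curve over $\CC(t)$, whose origin $O$ is the point over $z_o$. It is the
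generic fiber of the rational elliptic surface $S_{\mcQ,z_o}$ of \cite{bkmt}.

\item[(ii)] For a curve $D\subset S'$ which misses the point over $z_o$, let
$P_D\in\mcE(\CC(t))$ be the sum, under the group law, of the points of the
divisor $D|_{\mcE}$. A rational point $P\ne O$ of $\mcE$ sweeps out a plane curve
as the line through $z_o$ varies. This curve is denoted by $\mcC_P$.

\item[(iii)] If the inverse image in $S'$ of an irreducible plane curve $E$ has
two irreducible components, we say that $E$ \emph{splits}, and call them $E^+$
and $E^-$.
\end{enumerate}

\begin{defin0}
Two reduced plane curves have the \emph{same combinatorics} if their irreducible
components, singular points and local branches can be matched so as to respect
degrees, topological types of singularities and incidences. They form a
\emph{Zariski pair} if they have the same combinatorics but no homeomorphism of
$\PP^2$ carries one onto the other (see \cite{survey}).
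\end{defin0}

Arrangements containing $\mcQ$ have been studied through the group $\mcE(\CC(t))$.
The works closest to this note are the following.

\begin{itemize}
\item In \cite{tokunaga14}, Tokunaga obtained Zariski pairs of conic-line
arrangements from rational points of $\mcE$ and dihedral covers.

\item In \cite{bkmt}, Bannai, Kawana, Masuya and Tokunaga treated splitting
cubics $E$. They determined $\mcC_{P_{E^+}}$ by the height pairing, constructed
cubics by Mumford representations, and computed the splitting types of
\cite{bannai16} in the Mordell--Weil lattice.

\item In \cite{masuya}, Masuya applied Mumford representations to sums of three
rational points arising from lines, and gave new proofs of classical results on
conics through the contact points of bitangents.
\end{itemize}

Our aim is to give an elementary proof of the main theorem of \cite{bkmt}.

\begin{thm0}[{\cite[Theorem~2]{bkmt}}]\label{thm:main}
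Let $\mcQ$ and $z_o$ be as above and let $L$ be any bitangent of $\mcQ$. There
are $\epsilon>0$ and two families of cubics $E_{1,s},E_{2,s}$
$(s\in\CC,\ |s|<\epsilon)$, with equations polynomial in $s$, for which the curves
$\mcB_{i,s}=\mcQ+E_{i,s}+L$ have the following properties.
\begin{enumerate}
\item[\rm(i)] If $s\neq0$, then $E_{i,s}$ is smooth, misses
$p_1,\dots,p_4$ and $z_o$, is tangent to $\mcQ$ at six distinct points, and
splits. Moreover $\mcC_{P_{E^+_{1,s}}}=L$, whereas $\mcC_{P_{E^+_{2,s}}}$ is a
bitangent other than $L$.
\item[\rm(ii)] $\mcB_{1,0}=\mcB_{2,0}=\mcQ+L_{12}+L_{13}+L_{23}+L$.
\item[\rm(iii)] If $s\ne0$, then $(\mcB_{1,s},\mcB_{2,s})$ is a Zariski pair.
\end{enumerate}
\end{thm0}

\begin{rem0}
In \cite[Example~6.2]{bkmt}, the smoothness of the cubics and their position
relative to $\mcQ+L$ are left to a computation for one numerical pair of conics.
The proof below covers every pair. It uses no result of \cite{bkmt}. In
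particular, the description of $\mcC_{P_{E^+}}$ for arbitrary splitting cubics
given there is neither needed nor reproved.
\end{rem0}

Our tool is Lagrange's identity. In suitable coordinates it reads
$F=q^2+xyz\,\ell$, where $xyz=0$ is $\triangle$ and $\ell=0$ is a bitangent.
Changing the sign of one coefficient of $q$ gives a second such expression, and
perturbing $q$ in each of the two gives the two families. The same sign makes a
certain winding number odd in the second family, and this distinguishes the
curves. Mordell--Weil lattices, heights and Mumford representations do not
appear, and $\mcE$ is used only for the last sentence of (i), which refers to it.

Several of the ideas come from earlier work. The existence of an expression
$F=q^2+xyz\,\ell$ is shown in \cite[Lemma~6.1]{bkmt} by means of rational points
and a pencil of quartics. Replacing $q$ by $q+\ell m$, with $m$ linear, is the
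classical way to produce contact cubics of a quartic, and the deformation in
\cite[Section~6.2]{bkmt} is of this form. The parity of our winding number is a
special case of the linking invariant of Guerville-Ball\'e and Meilhan \cite{gm},
and here it carries the same information as Bannai's splitting type
\cite{bannai16} or Shirane's connected number \cite{shirane}; see also \cite{gs}.
What we add is the closed form of $q$ and $\ell$, a proof of smoothness without
computation, and the choice of $m$ as a multiple of the equation of $L$ in
\emph{both} families. This choice keeps the points of $E_{i,s}\cap L$ fixed, so
that the invariant can be read off from the equations.

The note has three sections. Section~\ref{sec:identity} contains the identity.
In Section~\ref{sec:winding} we prove a criterion for Zariski pairs. In
Section~\ref{sec:proof} we write down the cubics and prove
Theorem~\ref{thm:main}.

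\section{Two conics, the triangle and the bitangents}\label{sec:identity}

\subsection{Lagrange's identity}

Take $p_1=[1,0,0]$, $p_2=[0,1,0]$, $p_3=[0,0,1]$, so that $\triangle$ is given by
$xyz=0$. A smooth conic through these points is defined by a linear combination
of $yz,zx,xy$ with nonzero coefficients. After rescaling the coordinates, $C_1$
and $C_2$ are therefore defined by
\[
f=yz+zx+xy,\qquad g=a^2yz+b^2zx+c^2xy\qquad(abc\ne0),
\]
and we take $F=fg$. The tangent lines at $p_1$ are $z+y=0$ and $b^2z+c^2y=0$, so
$b^2\neq c^2$ by transversality. Using $p_2$ and $p_3$ likewise, we see that
$a^2,b^2,c^2$ are distinct. Put
\begin{align*}
q_1&=\phantom{-}ayz+bzx+cxy, & \ell_1&=(b-c)^2x+(c-a)^2y+(a-b)^2z,\\
q_2&=-ayz+bzx+cxy, & \ell_2&=(b-c)^2x+(c+a)^2y+(a+b)^2z.
\end{align*}
The second row comes from the first by $a\mapsto-a$, which does not change $g$.
We substitute $(X,Y,Z)=(yz,zx,xy)$ in Lagrange's identity
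\begin{multline*}
(X+Y+Z)(a^2X+b^2Y+c^2Z)-(aX+bY+cZ)^2\\
=(b-c)^2YZ+(c-a)^2ZX+(a-b)^2XY
\end{multline*}
and obtain
\begin{equation}\label{eq:lagrange}
fg=q_i^2+xyz\,\ell_i\qquad(i=1,2).
\end{equation}

\subsection{The bitangents}

Let $K_i$ be the conic $q_i=0$ and let $L_i$ be the line $\ell_i=0$. We write
$D|_C$ for the divisor cut out by a curve $D$ on a smooth curve $C$.

\begin{lem}\label{lem:bitangent}
For $i,j\in\{1,2\}$ there is a point $u_{ij}\in C_j\setminus\{p_1,\dots,p_4\}$
such that
\[
K_i|_{C_j}=p_1+p_2+p_3+u_{ij},\qquad L_i|_{C_j}=2u_{ij}.
\]
The bitangents $L_1$ and $L_2$ are distinct, and the signs of $a,b,c$ can be
chosen so that $L_1=L$.
\end{lem}

\begin{proof}
For the first assertion it suffices to treat $i=1$. The tangent line $bz+cy=0$
of $K_1$ at $p_1$ differs from those of $C_1$ and $C_2$, and similarly at $p_2$
and $p_3$. Hence $K_1$ meets $C_j$ at a fourth point $u_{1j}\ne p_1,p_2,p_3$. At a
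common zero of $f,q_1,g$ we have $yz=zx=xy=0$, because the Vandermonde determinant
of $a,b,c$ is nonzero. Thus $u_{1j}\neq p_4$. Since
$\triangle|_{C_j}=2(p_1+p_2+p_3)$, restricting \eqref{eq:lagrange} to $C_j$ gives
$L_1|_{C_j}=2u_{1j}$.

In $\ell_1$ and $\ell_2$ the coefficients of $x$ are equal and nonzero, while
those of $y$ differ. So $L_1\ne L_2$. By symmetry, changing the sign of any one of
$a,b,c$ moves the line $L_1$; changing all three does not. The choices of signs
therefore yield four distinct bitangents. There are no others, as the dual conics
of $C_1$ and $C_2$ have at most four common points.
\end{proof}

From now on $L=L_1$. This line misses $p_1,p_2,p_3$, so it meets the sides
$x=0$, $y=0$, $z=0$ of $\triangle$ at three distinct points $r_1,r_2,r_3$,
respectively. None of them lies on $\mcQ$, since
$\triangle\cap\mcQ=\{p_1,p_2,p_3\}$. The formulas for $q_1$ and $q_2$ show that
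\begin{equation}\label{eq:sign}
q_2=-q_1\ \text{ at } r_1,\qquad q_2=q_1\ \text{ at } r_2 .
\end{equation}

\section{Winding numbers and the embedded topology}\label{sec:winding}

\subsection{The winding number}

Put $U=\PP^2\setminus\mcQ$. For a loop $\gamma$ in $U$, let $\omega(\gamma)$ be
the winding number about $0$ of its image under $f/g:U\to\CC^\times$.

\begin{lem}\label{lem:winding}
If $h:U\to U$ is a homeomorphism, then $\omega(h\circ\gamma)=\pm\omega(\gamma)$
for every loop $\gamma$ in $U$.
\end{lem}

\begin{proof}
The complement of a plane curve whose irreducible components have degrees
$d_1,\dots,d_n$ has first homology group $\ZZ^n/\ZZ(d_1,\dots,d_n)$
\cite[Chapter~4, Proposition~1.3]{dimca}. Hence
$H_1(U,\ZZ)\cong\ZZ\oplus\ZZ/2\ZZ$, and this group has only one surjection onto
$\ZZ$ up to sign. Now $\omega$ is such a surjection, because $f/g$ has a simple
zero along $C_1$. So is $\omega\circ h_*$.
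\end{proof}

\subsection{A criterion for Zariski pairs}

\begin{defin}
A cubic $E$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] $E|_L=r_1+r_2+r_3$,
\item[(b)] for $j=1,2$, the divisor $E|_{C_j}$ is twice the sum of three distinct
points, none of which is a node of $\mcQ$, and
\item[(c)] $E$ is smooth.
\end{enumerate}
\end{defin}

\begin{prop}\label{prop:criterion}
Let $E_1,E_2$ be admissible cubics. Suppose that $\omega$ is even on every loop in
$(E_1\cup L)\cap U$ and odd on some loop in $(E_2\cup L)\cap U$. Then the curves
$\mcB_i=\mcQ+E_i+L$ $(i=1,2)$ form a Zariski pair.
\end{prop}

\begin{proof}
No point lies on three components of $\mcB_i$. The singular points are the four
nodes $C_1\cap C_2$, the three nodes $E_i\cap L$ and, for each $j$, the three
tacnodes $E_i\cap C_j$ and the tacnode $L\cap C_j$. So the two curves have the
same combinatorics.

Suppose that a homeomorphism $h$ of $\PP^2$ carries $\mcB_2$ onto $\mcB_1$. Every
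singular point has two branches, so the singular points are exactly the points
where the curve is not a topological manifold. Hence $h$ matches the singular
points. It also matches the irreducible components, which are the closures of the
connected components of the smooth locus. The components $C_1,C_2,E_i,L$ carry
$8,8,9,5$ singular points, respectively. Therefore $h(U)=U$ and
$h(E_2\cup L)=E_1\cup L$. By Lemma~\ref{lem:winding}, $h$ sends a loop in
$(E_2\cup L)\cap U$ with odd $\omega$ to a loop in $(E_1\cup L)\cap U$ with odd
$\omega$, a contradiction.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Two families of cubics}

For $i=1,2$ and $s\in\CC$, let $K_{i,s}$ and $E_{i,s}$ be the conic and the cubic
defined by
\[
q_{i,s}=q_i+s\,\ell_1\ell_i,\qquad
e_{i,s}=xyz-2s\,\ell_1q_i-s^2\ell_1^2\ell_i ,
\]
respectively. By \eqref{eq:lagrange},
\begin{equation}\label{eq:family}
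fg=q_{i,s}^2+e_{i,s}\,\ell_i .
\end{equation}

\begin{lem}\label{lem:admissible}
There is $\epsilon>0$ such that, for $0<|s|<\epsilon$ and $i=1,2$, the cubic
$E_{i,s}$ is admissible and $z_o\notin K_{i,s}\cup E_{i,s}$.
\end{lem}

\begin{proof}
(a) On $L$ we have $e_{i,s}=xyz$.

(b) By Lemma~\ref{lem:bitangent}, $K_i$ meets each $C_j$ at four distinct points
and misses $p_4$ and $z_o$. These conditions are open, so they hold for $K_{i,s}$
when $|s|$ is small. If $s\neq0$, then $K_{i,s}$ also misses $p_1,p_2,p_3$, since
$q_{i,s}=s\,\ell_1\ell_i\ne0$ there. Restricting \eqref{eq:family} to $C_j$, we get
\[
E_{i,s}|_{C_j}=2\bigl(K_{i,s}|_{C_j}-u_{ij}\bigr).
\]
This proves (b) and shows that $z_o\notin E_{i,s}$.

(c) Let $s\ne0$ be small. By (a), $E_{i,s}$ has no singular point on $L$. By
\eqref{eq:family}, a singular point of $E_{i,s}$ on $K_{i,s}$ would be a singular
point of $\mcQ$, and we have just seen that $K_{i,s}$ contains none. To treat the
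remaining points, identify $\PP^2\setminus L$ with the affine plane $\ell_1=1$ and
put
\[
W=\{(p,s)\in(\PP^2\setminus L)\times\CC \mid e_{i,s}(p)=0,\ q_{i,s}(p)\neq0\}.
\]
This surface is smooth, because $\partial e_{i,s}/\partial s=-2\ell_1q_{i,s}$ does
not vanish on it. A point $(p,s)\in W$ is critical for the function $s:W\to\CC$
exactly when $p$ is a singular point of $E_{i,s}$. A regular function on a smooth
complex variety has only finitely many critical values
\cite[III, Corollary~10.7]{hartshorne}. Hence, for small $\epsilon$, no critical
value satisfies $0<|s|<\epsilon$.
\end{proof}

\subsection{Proof of (i) and (ii)}

Statement (ii) holds because $e_{1,0}=e_{2,0}=xyz$.

Let $0<|s|<\epsilon$. By \eqref{eq:family}, both $E_{i,s}$ and $L_i$ split, the
components $E_{i,s}^\pm$ and $L_i^\pm$ being given by $w=\pm q_{i,s}$. In view of
Lemma~\ref{lem:admissible}, it only remains to find $P_{E_{i,s}^+}$. Let $\lambda$
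be a nonzero linear form vanishing at $z_o$. The rational function
\[
(w-q_{i,s})/\lambda^2
\]
on $\mcE$ has a pole of order $4$ at $O$ and no other pole. It vanishes at the
three points of $E_{i,s}^+|_{\mcE}$ and at the point $L_i^+|_{\mcE}$. These four
points are distinct, since $E_{i,s}+L_i$ is a reduced curve missing $z_o$. Thus
$(E_{i,s}^++L_i^+)|_{\mcE}\sim4O$, which means that
\[
P_{E_{i,s}^+}=-P_{L_i^+}=P_{L_i^-}.
\]
Consequently $\mcC_{P_{E_{i,s}^+}}=L_i$. As $L_1=L$ and $L_2$ is another
bitangent, (i) follows.

\subsection{Proof of (iii)}

Let $0<|s|<\epsilon$. By \eqref{eq:family}, the function $q_{i,s}/g$ is a
continuous square root of $f/g$ on $(E_{i,s}\cup L_i)\cap U$. Taking $i=1$, we see
that $\omega$ is even on every loop in $(E_{1,s}\cup L)\cap U$.

The sets $E_{2,s}\cap U$ and $L\cap U$ are path connected, and both contain $r_1$
and $r_2$. Let $\gamma$ be a loop which runs from $r_1$ to $r_2$ in the first and
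returns to $r_1$ in the second. As a square root of $f/g$, take $q_{2,s}/g$ on the
way out and $q_1/g$ on the way back. Since $q_{2,s}=q_2$ on $L$,
\eqref{eq:sign} shows that the two choices agree at $r_2$ and are opposite at
$r_1$. So a square root of $f/g$ changes sign when continued along $\gamma$; that
is, $\omega(\gamma)$ is odd. By Lemma~\ref{lem:admissible} and
Proposition~\ref{prop:criterion}, $(\mcB_{1,s},\mcB_{2,s})$ is a Zariski pair.
This completes the proof of Theorem~\ref{thm:main}. \qed

\begin{ex}
For $(a,b,c)=(1,2,3)$ the curves are
\begin{align*}
\mcQ&:\ (yz+zx+xy)(yz+4zx+9xy)=0,\\
L&:\ \ell_1=x+4y+z=0,\\
E_{1,s}&:\ xyz-2s\,\ell_1(yz+2zx+3xy)-s^2\ell_1^3=0,\\
E_{2,s}&:\ xyz-2s\,\ell_1(-yz+2zx+3xy)-s^2\ell_1^2(x+16y+9z)=0.
\end{align*}
\end{ex}

\begin{thebibliography}{10}

\bibitem{survey}
E.~Artal Bartolo, J.~I.~Cogolludo and H.~Tokunaga.
A survey on Zariski pairs.
{\em Adv. Stud. Pure Math.}, 50:1--100, 2008.

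\bibitem{bannai16}
S.~Bannai.
A note on splitting curves of plane quartics and multi-sections of rational
elliptic surfaces.
{\em Topology Appl.}, 202:428--439, 2016.

\bibitem{bkmt}
S.~Bannai, N.~Kawana, R.~Masuya and H.~Tokunaga.
Trisections on certain rational elliptic surfaces and families of Zariski pairs
degenerating to the same conic-line arrangement.
arXiv:2103.07639.

\bibitem{dimca}
A.~Dimca.
{\em Singularities and Topology of Hypersurfaces}.
Universitext. Springer, 1992.

\bibitem{gm}
B.~Guerville-Ball\'e and J.-B.~Meilhan.
A linking invariant for algebraic curves.
arXiv:1602.04916.

\bibitem{gs}
B.~Guerville-Ball\'e and T.~Shirane.
Non-homotopicity of the linking set of algebraic plane curves.
arXiv:1607.04951.

\bibitem{hartshorne}
R.~Hartshorne.
{\em Algebraic Geometry}.
Graduate Texts in Mathematics 52. Springer, 1977.

\bibitem{masuya}
R.~Masuya.
The geometry of three sections on certain rational elliptic surfaces and Mumford
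representations.
arXiv:2110.06429.

\bibitem{shirane}
T.~Shirane.
Connected numbers and the embedded topology of plane curves.
arXiv:1705.02803.

\bibitem{tokunaga14}
H.~Tokunaga.
Sections of elliptic surfaces and Zariski pairs for conic-line arrangements via
dihedral covers.
{\em J. Math. Soc. Japan}, 66:613--640, 2014.

\end{thebibliography}

\end{document}
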